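\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Roy's theorem on rigid systems]
{A short proof of Roy's theorem\\ in parametric geometry of numbers}
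\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Completing a theory of W.~M.~Schmidt and L.~Summerer, D.~Roy proved
that, modulo bounded functions, the successive minima of the parametric
families of convex bodies attached to points of $\bR^n$ are described
exactly by the rigid $n$-systems. We give a short proof of both halves
of this theorem, assuming only Minkowski's second convex body theorem.
We isolate one elementary property of the minima, and show that a
greedy procedure rounds any map with this property to a rigid system.
For the converse, we use Roy's sequence of bases and control it through
a single geometric series. Compound bodies and $(n,\gamma)$-systems are
not needed, and the error term in the first half becomes polynomial
in $n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The parametric geometry of numbers of Schmidt and Summerer
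\cite{SS2009,SS2013} encodes the Diophantine properties of a point of
$\bR^n$ in the successive minima of a one-parameter family of convex
bodies. In \cite{R2015}, Roy determined, up to bounded difference, which
functions arise in this way. The purpose of this paper is to give a
simpler proof of his result.

Fix an integer $n\ge2$ and equip $\bR^n$ with its usual scalar product
and Euclidean norm. For a unit vector $\uu$ and a number $q\ge0$, let
$\lambda_1(q)\le\dots\le\lambda_n(q)$ be the successive minima, with
respect to $\bZ^n$, of
\[
 \cC_\uu(e^q)=\{\ux\in\bR^n\,;\,\|\ux\|\le1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
Put $L_{\uu,j}(q)=\log\lambda_j(q)$. Then
$\uL_\uu=(L_{\uu,1},\dots,L_{\uu,n})$ maps $[0,\infty)$ to the set
$\Delta_n$ of non-decreasing $n$-tuples of real numbers. We write
$\Phi_n\colon\bR^n\to\Delta_n$ for the map that sorts the coordinates
of a point. The next two definitions restate
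\cite[Definitions 1.1 and 1.2]{R2015}.

\begin{definition}
\label{def:canvas}
Let $\delta>0$. A \emph{configuration} is a strictly increasing
$n$-tuple of positive integer multiples of $\delta$. A \emph{move of
type $(k,\ell)$} replaces its $k$-th coordinate by a larger multiple of
$\delta$, distinct from the other coordinates, which occupies the
$\ell$-th place after sorting. A \emph{canvas with mesh $\delta$} is a
sequence $(\ua^{(i)},k_i,\ell_i)_{0\le i<s}$, with $1\le s\le\infty$,
of configurations $\ua^{(i)}$ and indices $k_i,\ell_i\in\{1,\dots,n\}$
such that $\ell_0=n$ and, for $1\le i<s$,
\begin{itemize}
\item[(i)] a move of type $(k_{i-1},\ell_i)$ takes $\ua^{(i-1)}$ to
 $\ua^{(i)}$,
\item[(ii)] $k_i<\ell_i$.
\end{itemize}
\end{definition}

\begin{definition}
\label{def:rigid}
Given such a canvas, put $q_i=a^{(i)}_1+\dots+a^{(i)}_n$ for
$0\le i<s$, and $q_s=\infty$ if $s$ is finite. The associated
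\emph{rigid system with mesh $\delta$} is the map
$\uP\colon[q_0,\infty)\to\Delta_n$ defined by
\begin{equation}
\label{eq:P}
 \uP(q)=\Phi_n\big(a^{(i)}_1,\dots,\widehat{a^{(i)}_{k_i}},\dots,
   a^{(i)}_n,\,a^{(i)}_{k_i}+q-q_i\big)
 \quad (q_i\le q<q_{i+1}),
\end{equation}
where a hat marks an omitted term.
\end{definition}

We think of $\uP(q)$ as the sorted positions of $n$ particles at time
$q$. One particle climbs at unit speed while the others rest, and each
time it stops, a lower one takes over. Thus the components $P_j$ of
$\uP$ are continuous and non-decreasing with sum $q$, and we have
$\uP(q_i)=\ua^{(i)}$ and $q_{i+1}\ge q_i+\delta$.

\begin{theorem}[Roy {\cite[Theorem 1.3]{R2015}}]
\label{thm:main}
Let $\delta>0$. If $\uu\in\bR^n$ is a unit vector, then $\uL_\uu-\uP$
is bounded on $[q_0,\infty)$ for some rigid system
$\uP\colon[q_0,\infty)\to\Delta_n$ with mesh $\delta$. Conversely, if
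$\uP\colon[q_0,\infty)\to\Delta_n$ is a rigid system with mesh
$\delta$, then $\uL_\uu-\uP$ is bounded on $[q_0,\infty)$ for some unit
vector $\uu\in\bR^n$.
\end{theorem}

In \cite{R2015}, the first assertion is reached through a chain of
approximations. Following \cite{SS2013}, Mahler's compound bodies
replace $\uL_\uu$ by an $(n,\gamma)$-system. This is turned into a
reduced system, then into a step function, and finally into a canvas.
The converse rests on a sequence of bases of $\bZ^n$ whose almost
orthogonality is proved by a double induction involving heights and
distances of subspaces.

The theorem has since been extended in several directions. Po\"els and
Roy \cite{PR} treat number fields, relying on the combinatorial part of
\cite{R2015}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} treat
systems of linear forms, as part of their variational principle.
Simpler arguments are known in two situations. Over a field of rational
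functions, Roy and Waldschmidt \cite{RW} show that no approximation is
needed at all. Over $\bR$, Champagne and Roy \cite[\S2]{CR} give a
simpler construction of $\uu$ when all the $\ell_i$ are equal to $n$,
or when $\sum_i\exp(q_{i-1}-q_i)$ is small.

Our proof works with the minima themselves, which have the advantage of
being monotone. In Section \ref{sec:adm}, we show that, once a minimum
below a gap has risen, however slightly, the minima above the gap stay
almost constant until the gap closes. In Section \ref{sec:round}, this
property alone lets us build a canvas in one pass, which replaces the
whole chain of approximations above. Section \ref{sec:inv} treats the
converse for a large mesh. The bases and the limit vector used there
are essentially those of \cite[\S5]{R2015}; our contribution is a short
proof of their almost orthogonality. These results are combined in
Section \ref{sec:proof}.

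The only result that we use without proof is Minkowski's second theorem
\cite[Chapter VIII]{Ca}: for a symmetric convex body of $\bR^n$, the
product of its volume and of its $n$ successive minima with respect to
$\bZ^n$ lies between $2^n/n!$ and $2^n$.

\section{Admissible maps}
\label{sec:adm}

We introduce here a class of maps which contains both the maps
$\uL_\uu$ and the rigid systems. We say that a non-decreasing function
$f$ on $[0,\infty)$ \emph{rises at} a point $b>0$ if $f(q)<f(b)$ for
each $q\in[0,b)$.

\begin{definition}
\label{def:adm}
Let $\gamma\ge0$. A map
$\uL=(L_1,\dots,L_n)\colon[0,\infty)\to\Delta_n$ is
\emph{$\gamma$-admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] Each $L_j$ is continuous and non-decreasing, with
 $L_j(0)=0$.
\item[(A2)] $|L_1(q)+\dots+L_n(q)-q|\le\gamma$ for each $q\ge0$.
\item[(A3)] Let $1\le j<n$ and $0<b\le c$. If one of $L_1,\dots,L_j$
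 rises at $b$ and if $L_j(c)<L_{j+1}(b)$, then
 $L_m(c)\le L_m(b)+\gamma$ for each $m>j$.
\end{itemize}
\end{definition}

Condition (A3) is a variant of the principle of Schmidt and Summerer
\cite{SS2013} that $L_{\uu,1}+\dots+L_{\uu,j}$ is nearly convex while
$L_{\uu,j}$ and $L_{\uu,j+1}$ stay apart. What matters for us is that
its hypothesis involves no error term.

\begin{lemma}
\label{lem:Lu}
For each unit vector $\uu$, the map $\uL_\uu$ is
$(n\log n)$-admissible.
\end{lemma}

\begin{proof}
The body $\cC_\uu(e^q)$ is the unit ball of the norm
\[
 N_q(\ux)=\max\{\|\ux\|,\,e^q|\ux\cdot\uu|\}.
\]
Since $N_0$ is the Euclidean norm and $N_q\le N_b\le e^{b-q}N_q$ for
$q\le b$, condition (A1) holds. Let $\Pi$ be a rectangular box centered
at $0$, with half-side $e^{-q}$ along $\uu$ and all other half-sides
equal to $1$. Then $n^{-1}\Pi\subseteq\cC_\uu(e^q)\subseteq\Pi$, so
Minkowski's theorem gives
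$e^q/n!\le\lambda_1(q)\cdots\lambda_n(q)\le n^ne^q$. This proves (A2).

To prove (A3), suppose that $\lambda_j(c)<\lambda_{j+1}(b)$ and that
$\lambda_k$ rises at $b$ for some $k\le j$. Choose linearly independent
integer points $\ux_1,\dots,\ux_j$ with $N_c(\ux_i)\le\lambda_j(c)$,
and let $V$ be their real span. As $N_b(\ux_i)<\lambda_{j+1}(b)$ for
each $i$, every integer point $\ux$ with $N_b(\ux)<\lambda_{j+1}(b)$
belongs to $V$.

Since $\lambda_k(b)\le\lambda_j(c)$, there exists $q\in[0,b)$ with
$e^{b-q}\lambda_k(b)<\lambda_{j+1}(b)$. Take $k$ linearly independent
integer points with $N_q\le\lambda_k(q)$. One of them, say $\uv$, has
$N_b(\uv)\ge\lambda_k(b)$. Then
\[
 \|\uv\|\le\lambda_k(q)<\lambda_k(b)\le N_b(\uv)
 \le e^{b-q}\lambda_k(q)<\lambda_{j+1}(b),
\]
and therefore $\uv\in V$ and $\|\uv\|<e^b|\uv\cdot\uu|$.

Now let $m>j$, and let $\uy$ be any integer point with
$N_b(\uy)\le\lambda_m(b)$. For $t=(\uy\cdot\uu)/(\uv\cdot\uu)$, the
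vector $\uy-t\uv$ is orthogonal to $\uu$, so
\[
 N_c(\uy-t\uv)=\|\uy-t\uv\|\le\|\uy\|+e^b|\uy\cdot\uu|\le2\lambda_m(b).
\]
Rounding to integers the coordinates of $t\uv$ in the basis
$(\ux_1,\dots,\ux_j)$, we get an integer point $\uy'\in\uy+V$ with
\[
 N_c(\uy')\le2\lambda_m(b)+j\lambda_j(c)\le(n+1)\lambda_m(b).
\]
The span of these points $\uy'$ and of $\ux_1,\dots,\ux_j$ contains all
the points $\uy$, so it has dimension at least $m$. Hence
$\lambda_m(c)\le(n+1)\lambda_m(b)\le n^n\lambda_m(b)$.
\end{proof}

\begin{lemma}
\label{lem:P}
Each rigid system $\uP$ extends to a $0$-admissible map on
$[0,\infty)$.
\end{lemma}

\begin{proof}
We extend $\uP$ as in \cite[\S8]{R2015}: the $n$ particles start from
$0$ and climb one after the other, at unit speed, to
$a^{(0)}_1,\dots,a^{(0)}_n$ in this order. This takes time $q_0$.
Conditions (A1) and (A2) are clear.

For $q>0$, let $h(q)$ be the position at time $q$ of the particle that
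is moving just before $q$. The function $h$ has slope $1$ apart from a
discrete set of downward jumps. Under the hypotheses of (A3), we have
$h(b)\le P_j(b)\le P_j(c)$, and no particle lies in the non-empty open
interval $(P_j(c),P_{j+1}(b))$ at any time in $[b,c]$. So
$h\le P_j(c)$ on $[b,c]$, and $P_{j+1},\dots,P_n$ are constant there.
\end{proof}

\section{The inverse problem for a large mesh}
\label{sec:inv}

This section is devoted to the following case of the converse.

\begin{proposition}
\label{prop:inv}
Let $\uP\colon[q_0,\infty)\to\Delta_n$ be a rigid system with mesh
$\delta\ge3(n+1)$. There is a unit vector $\uu$ such that
$\|\uL_\uu-\uP\|_\infty$ is bounded on $[q_0,\infty)$ by a constant
depending only on $n$ and $q_0$.
\end{proposition}

We keep the notation of Definitions \ref{def:canvas} and
\ref{def:rigid}, and put
\[
 B=2^n,\quad \epsilon=e^{-\delta},\quad
 A^{(i)}_j=\exp(a^{(i)}_j),\quad \theta_i=e^{q_0-q_i},
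\]
with $\theta_s=0$ if $s$ is finite. Then $\epsilon\le1/(16B^4)$ and
$\theta_{i+1}\le\epsilon\theta_i$. We write $\dist(\ux,W)$ for the
ordinary Euclidean distance from a point $\ux$ to a subspace $W$.

\subsection*{Construction of the bases}
Let $T$ be the diagonal matrix with entries
$A^{(0)}_1,\dots,A^{(0)}_n$. We work in the lattice $T\bZ^n$, of
co-volume $e^{q_0}$, and return to $\bZ^n$ at the end. For each $i<s$,
we construct a basis $(\ux^{(i)}_1,\dots,\ux^{(i)}_n)$ of this lattice.
We call $A^{(i)}_j$ the \emph{weight} of $\ux^{(i)}_j$, and we set
$\uy^{(i)}_j=\ux^{(i)}_j/A^{(i)}_j$.

For $i=0$, we take the columns of $T$, so that the $\uy^{(0)}_j$ are
orthonormal. For $i\ge1$, write $k=k_i$ and $\ell=\ell_i$, and drop the
superscript $(i)$. Remove $\uz=\ux^{(i-1)}_{k_{i-1}}$ from the
preceding basis, and name the remaining vectors
$\ux_1,\dots,\widehat{\ux_\ell},\dots,\ux_n$ in the same order. By
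Definition \ref{def:canvas}(i), they keep their weights. Choose a unit
vector $\uv_i$ in
\[
 V_i=\langle\ux_1,\dots,\ux_{\ell-1}\rangle_\bR
\]
orthogonal to the $\ell-2$ vectors $\ux_j$ with $j<\ell$ and $j\ne k$.
Write $A_\ell\uv_i=\sum_{j<\ell}c_j\ux_j$, and complete the basis with
\[
 \ux_\ell=\uz+\sum_{j<\ell}\lfloor c_j\rfloor\ux_j.
\]
We have $\|\ux_\ell-A_\ell\uv_i\|\le\|\uz\|+\sum_{j<\ell}\|\ux_j\|$,
and each vector on the right has weight at most $\epsilon A_\ell$.
Since $2n\epsilon\le B^{-2}$, it follows by induction that
\begin{equation}
\label{eq:y}
 \|\uy^{(i)}_j\|\le2\quad(1\le j\le n)
 \et
 \|\uy^{(i)}_{\ell_i}-\uv_i\|\le B^{-2}\quad\text{if $i\ge1$.}
\end{equation}

Let $\omega_i$ be the $(n-1)$-dimensional volume of the parallelepiped
spanned by the $\uy^{(i)}_j$ with $j\ne k_i$, and let $\uu_i$ be a unit
vector orthogonal to them. We choose the signs so that
$\uu_i\cdot\uu_{i-1}\ge0$. Since
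$|\det(\uy^{(i)}_1,\dots,\uy^{(i)}_n)|=\theta_i$, we have
\begin{equation}
\label{eq:det}
 \omega_i\,|\uu_i\cdot\uy^{(i)}_{k_i}|=\theta_i,
 \et
 \omega_{i-1}\,|\uu_{i-1}\cdot\uy^{(i)}_{\ell_i}|=\theta_i
 \quad\text{if $i\ge1$.}
\end{equation}
A lower bound for the volumes makes the normals converge quickly. In
turn, this convergence keeps the volumes large.

\begin{lemma}
\label{lem:normals}
For $0\le i<s$, we have
\begin{itemize}
\item[(a)] $\|\uu_i-\uu_r\|\le4B^3\theta_{r+1}$ for $r=0,\dots,i$,
\item[(b)] $\omega_i\ge1/B$.
\end{itemize}
\end{lemma}

\begin{proof}
This is clear for $i=0$. Let $i\ge1$, and assume that (b) holds for all
smaller indices. We abbreviate the notation as above.

(a) Let $W$ be the span of the $\uy_j$ with $j\ne k,\ell$. As
$\omega_{i-1}\le2^{n-2}\dist(\uy_k,W)$, we have
$\dist(\uy_k,W)\ge4B^{-2}$. Let $\mu$ be the coefficient of $\uy_k$ in
the expansion of $\uv_i$ in the basis $(\uy_1,\dots,\uy_{\ell-1})$.
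Then $1=\uv_i\cdot\uv_i=\mu\,\uv_i\cdot\uy_k$, so $|\mu|\ge1/2$, and
\eqref{eq:y} gives
\[
 \dist(\uy_\ell,W)\ge|\mu|\dist(\uy_k,W)-B^{-2}\ge B^{-2}.
\]
The plane $W^\perp$ contains $\uu_{i-1}$ and $\uu_i$, and the
projection of $\uy_\ell$ on it is orthogonal to $\uu_i$. Thus, if
$\alpha\in[0,\pi/2]$ is the angle between $\uu_{i-1}$ and $\uu_i$, we
find by \eqref{eq:det} that
\[
 \|\uu_i-\uu_{i-1}\|\le2\sin\alpha
 =\frac{2\,|\uu_{i-1}\cdot\uy_\ell|}{\dist(\uy_\ell,W)}
 \le2B^3\theta_i.
\]
The same argument applies to the indices $1,\dots,i-1$, and (a) follows
by summing a geometric series.

(b) Fix $j\ne k$, and let $E$ be the span of the $\uy_m$ with $m<j$ and
$m\ne k$. It suffices to show that $\dist(\uy_j,E)\ge1/2$, because
$\omega_i$ is the product of these $n-1$ distances.

Let $r\le i$ be the stage at which $\ux_j$ entered the basis. At each
stage, the new vector is a combination of vectors of smaller weight
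from the preceding basis. So $E$ lies in the span of the vectors of the
$r$-th basis whose weight is less than that of $\ux_j$. If $r=0$, this
gives $\dist(\uy_j,E)=1$. Otherwise, we have
$\uy_j=\uy^{(r)}_{\ell_r}$ and $E\subseteq V_r$.

By the choice of $\uv_r$, the vector $\uu_r$ is orthogonal to
$V_r\cap\uv_r^\perp$. Hence there is a number $\rho$ such that
$\uu_r\cdot\uw=\rho\,\uv_r\cdot\uw$ for all $\uw\in V_r$. Taking
$\uw=\uy^{(r)}_{k_r}$ and using \eqref{eq:y} and \eqref{eq:det}, we get
$\theta_r\le2\omega_r|\rho|\le B|\rho|$. Each $\uw\in E$ is orthogonal
to $\uu_i$, so (a) yields
\[
 |\uv_r\cdot\uw|=\frac{|(\uu_r-\uu_i)\cdot\uw|}{|\rho|}
 \le4B^4\,\frac{\theta_{r+1}}{\theta_r}\,\|\uw\|\le\frac{\|\uw\|}{4}.
\]
Thus the projection of $\uv_r$ on $E$ has norm at most $1/4$. By
\eqref{eq:y}, we conclude that $\dist(\uy_j,E)\ge3/4-B^{-2}\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
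Put $\uu_*=\uu_{s-1}$ if $s$ is finite, and $\uu_*=\lim\uu_i$
otherwise. By Lemma \ref{lem:normals}(a), this unit vector exists and
satisfies $\|\uu_*-\uu_i\|\le4B^3\theta_{i+1}$ for each $i<s$. Fix $i$
and $q\in[q_i,q_{i+1})$, and drop the superscript $(i)$. For each $j$,
we have
\[
 e^q|(\uu_*-\uu_i)\cdot\uy_j|\le8B^3e^{q_0}.
\]
Moreover $\uu_i\cdot\uy_j=0$ for $j\ne k_i$, while
$|\uu_i\cdot\uy_{k_i}|\le B\theta_i$ by \eqref{eq:det} and Lemma
\ref{lem:normals}(b). With $\kappa=q_0+\log(9B^3)$, this gives
\begin{equation}
\label{eq:upper}
 \log\max\{\|\ux_j\|,\,e^q|\ux_j\cdot\uu_*|\}\le\kappa+
 \begin{cases}
  a_j&\text{if $j\ne k_i$,}\\
  a_j+q-q_i&\text{if $j=k_i$.}
 \end{cases}
\end{equation}
Set $\uu=T\uu_*/\|T\uu_*\|$. The points $\up_j=T^{-1}\ux_j$ form a
basis of $\bZ^n$. As $T$ is diagonal with entries at least $1$, they
satisfy $\|\up_j\|\le\|\ux_j\|$ and
$|\up_j\cdot\uu|\le|\ux_j\cdot\uu_*|$. Comparing \eqref{eq:upper} with
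\eqref{eq:P}, we deduce that the $n$ numbers
$P_j(q)+\kappa-L_{\uu,j}(q)$ are non-negative. By (A2) for $\uL_\uu$,
their sum is at most $n(\kappa+\log n)$. Hence
$\|\uL_\uu(q)-\uP(q)\|_\infty\le n(\kappa+\log n)$.
\end{proof}

\section{Rounding to a rigid system}
\label{sec:round}

We now turn to the combinatorial part of the argument, which serves for
both halves of Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:round}
Let $\uL$ be a $\gamma$-admissible map, let $\delta>0$ with
$\delta\ge n\gamma$, and put $q_0=n(n+1)\delta/2$. There is a rigid
system $\uR$ on $[q_0,\infty)$ with mesh $\delta$ such that
$\|\uL(q)-\uR(q)\|_\infty\le2n^2\delta$ for each $q\ge q_0$.
\end{proposition}

The idea is to wait until some $L_m$ catches up with the $m$-th
particle, and then to lift that particle to the next free level. This
is forbidden when it lies above the particle that moved last. In that
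case we lift the latter to the same free level instead. A small
tolerance, combined with (A3), ensures that this happens only when the
gaps of $\uL$ in between have closed.

\subsection*{Construction of the configurations}
Start with $\ua^{(0)}=(\delta,2\delta,\dots,n\delta)$, $\ell_0=n$ and
$t_{-1}=0$. At step $i\ge0$, we are given $\ua^{(i)}$, $\ell_i$ and
$t_{i-1}$, and we call an index $j$ \emph{late} at time $t$ if
\[
 L_j(t)\ge a^{(i)}_j+\gamma\max\{0,\,j-\ell_i\}.
\]
Let $t_i$ be the first time $t\ge t_{i-1}$ at which some index is late.
It exists because $\uL$ is continuous and $L_n$ tends to infinity, and
it is positive because $\uL(0)=0$. Let $m_i$ be the largest index that
is late at time $t_i$, and put
\[
 k_i=\min\{m_i,\ell_i\}.
\]
We form $\ua^{(i+1)}$ by replacing $a^{(i)}_{k_i}$ with the smallest
multiple of $\delta$ which exceeds $a^{(i)}_{m_i}$ and is not a
coordinate of $\ua^{(i)}$, and then sorting. This is a move of type
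$(k_i,\ell_{i+1})$ for some $\ell_{i+1}\ge m_i$. Explicitly,
\begin{equation}
\label{eq:move}
 a^{(i+1)}_j=
 \begin{cases}
  a^{(i)}_{j+1}&\text{if $k_i\le j<m_i$,}\\[2pt]
  a^{(i)}_{m_i}+(j-m_i+1)\delta&\text{if $m_i\le j\le\ell_{i+1}$,}\\[2pt]
  a^{(i)}_j&\text{otherwise.}
 \end{cases}
\end{equation}
In particular, the coordinates with $k_i\le j\le\ell_{i+1}$ increase by
at least $\delta$. The next two lemmas show that the configurations
stay close to $\uL$.

\begin{lemma}
\label{lem:below}
Let $i\ge0$ and $0\le t<t_i$. Then $L_j(t)<a^{(i)}_j+\delta$ for each
$j$, and $L_j(t)<a^{(i)}_j$ for each $j\le\ell_i$.
\end{lemma}

\begin{proof}
If $t\ge t_{i-1}$, this holds because no index is late at time $t$ in
step $i$, and $n\gamma\le\delta$. If $t<t_{i-1}$, it follows by
induction on $i$, since no coordinate decreases and since
$a^{(i)}_j\ge a^{(i-1)}_j+\delta$ when $\ell_{i-1}<j\le\ell_i$.
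\end{proof}

\begin{lemma}
\label{lem:above}
For each $i\ge-1$ and each $j$, we have
$a^{(i+1)}_j\le L_j(t_i)+n\delta$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=-1$ being clear. Let $i\ge0$ and
write $m=m_i$. In the third case of \eqref{eq:move}, the induction
hypothesis suffices. In the second, we use
$a^{(i)}_m\le L_m(t_i)\le L_j(t_i)$. There remains the first case, in
which $\ell_i=k_i\le j<m$.

Since $\ell_0=n>j$, there is a largest $r<i$ with $\ell_r>j$. Then
$\ell_{r+1},\dots,\ell_i\le j$, so the coordinates of index greater
than $j$ are the same in $\ua^{(r)},\dots,\ua^{(i)}$. We also have
$m_r\le\ell_{r+1}\le j<\ell_r$. Thus Lemma \ref{lem:below} gives
\[
 L_{m_r}(t)<a^{(r)}_{m_r}\le L_{m_r}(t_r)\quad(0\le t<t_r),
\]
which means that $L_{m_r}$ rises at $t_r$. As $m>m_r$, the index $m$ is
not late at time $t_r$ in step $r$, whereas it is late at time $t_i$ in
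step $i$. Since both $m$ and $\ell_r$ exceed $\ell_i$, this yields
\[
 L_m(t_r)<a^{(i)}_m+\gamma(m-\ell_i-1)\le L_m(t_i)-\gamma.
\]
So the conclusion of (A3) fails for $b=t_r$ and $c=t_i$, and we must
have $L_{j+1}(t_r)\le L_j(t_i)$. The induction hypothesis for $r$ now
gives
\[
 a^{(i+1)}_j=a^{(i)}_{j+1}=a^{(r+1)}_{j+1}
 \le L_{j+1}(t_r)+n\delta\le L_j(t_i)+n\delta.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Let $q_i$ be the sum of the coordinates of $\ua^{(i)}$. These numbers
increase to infinity, so the right side of \eqref{eq:P} defines a map
$\uR$ on $[q_0,\infty)$. The sequence $(\ua^{(i)},k_i,\ell_i)_{i\ge0}$
satisfies Definition \ref{def:canvas}, except that we only have
$k_i\le\ell_i$. If $k_i=\ell_i$ with $i\ge1$, the particle moved at
step $i-1$ simply keeps climbing at step $i$. As in \cite[\S7]{R2015},
we delete all such terms. This leaves a finite or infinite canvas which
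describes the same motion, so $\uR$ is a rigid system with mesh
$\delta$.

Let $q\in[q_i,q_{i+1})$. Since $a^{(i)}_j\le R_j(q)\le a^{(i+1)}_j$,
the two lemmas and the continuity of $\uL$ give
$\|\uR(q)-\uL(t_i)\|_\infty\le n\delta$. Summing the coordinates and
using (A2), we obtain
\[
 \Big|\sum_{j=1}^n\big(L_j(q)-L_j(t_i)\big)\Big|\le n^2\delta+\gamma.
\]
By monotonicity, the terms of this sum all have the same sign, so each
obeys the same bound. Therefore
$\|\uL(q)-\uR(q)\|_\infty\le n^2\delta+\gamma+n\delta\le2n^2\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We prove both assertions in quantitative form. The first one follows
from the next result applied to a large integer multiple of the given
mesh, because a canvas with mesh $N\delta$, for an integer $N\ge1$, is
also a canvas with mesh $\delta$.

\begin{theorem}
Let $\uu\in\bR^n$ be a unit vector, let $\delta\ge n^2\log n$, and put
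$q_0=n(n+1)\delta/2$. Some rigid system $\uR$ on $[q_0,\infty)$ with
mesh $\delta$ satisfies $\|\uL_\uu(q)-\uR(q)\|_\infty\le2n^2\delta$ for
each $q\ge q_0$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:Lu} with Proposition \ref{prop:round}.
\end{proof}

For comparison, \cite[Theorem 8.2]{R2015} gives the bound $4n^2\delta$
under the hypothesis $\delta>24n^42^n\log n$. The second assertion of
Theorem \ref{thm:main} is contained in our last result.

\begin{theorem}
Let $\uP$ be a rigid system with any mesh. There is a unit vector $\uu$
such that $\|\uL_\uu-\uP\|_\infty$ is bounded on the domain of $\uP$ by
a constant depending only on $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:P}, we may extend $\uP$ to a $0$-admissible map on
$[0,\infty)$. Put $\delta'=3(n+1)$ and $q'=n(n+1)\delta'/2$.
Proposition \ref{prop:round} provides a rigid system $\uR$ on
$[q',\infty)$ with mesh $\delta'$ which stays within $2n^2\delta'$ of
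$\uP$. Proposition \ref{prop:inv} then provides a unit vector $\uu$
such that $\uL_\uu-\uR$, and hence $\uL_\uu-\uP$, is bounded on
$[q',\infty)$ in terms of $n$ alone. On $[0,q']$, the components of
both $\uL_\uu$ and $\uP$ lie between $0$ and $q'$.
\end{proof}

\end{document}
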